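\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The Confluent Configurations of Labeled Chip-Firing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labeled chip-firing on a line has a unique outcome from some initial configurations and not from others. We give a necessary and sufficient condition for uniqueness that applies to every initial configuration and can be checked in polynomial time. This answers, in type A, a question of Galashin, Hopkins, McConville, and Postnikov. We then use it to characterize the configurations that always sort, and to answer the same question on the root lattice of type B.
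\end{abstract}

\maketitle

\section{Introduction}

In labeled chip-firing, introduced by Hopkins, McConville, and Propp \cite{HMP}, finitely many chips with distinct labels sit on the integers. A move takes two chips at a common site and sends the smaller one step left and the larger one step right. Play stops when no two chips share a site. The final set of occupied sites never depends on the choices made, but the order of the labels may. An initial configuration is \emph{confluent} if the order does not depend on them either.

The main theorem of \cite{HMP} is that an even number of chips at one site is confluent, and ends in sorted order. Three chips at one site are not confluent, so Newman's lemma \cite{Newman} cannot explain this. Klivans and Liscio \cite{KL} gave an explanation: the last moves of the process form a rigid diamond, which repairs the disorder left by the earlier moves. They used the diamond to prove sorting from one further family of configurations and on several modified lines, and they proposed two informal sufficient conditions for confluence. Ayyer, Hathcock, and Tetali \cite{AHT} and Ayyer and B\'enyi \cite{AB} analyzed a row of single chips with one extra chip added.

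Galashin, Hopkins, McConville, and Postnikov \cite{GHMP2} recognized labeled chip-firing as the type A case of \emph{central-firing}, in which one adds to a vector any positive root orthogonal to it. They asked from which vectors central-firing is confluent \cite[Question 1.3]{GHMP2}. On the evidence of computer experiments, they wrote that even a conjectural answer ``appears to be very hard,'' and they restricted their conjecture to the origin and the fundamental weights.

We answer this question completely in type A. A configuration splits into components that never interact. Each component that can be confluent has a lattice path, which depends only on the unlabeled configuration. Theorem~\ref{main} states that the component is confluent exactly when every chip starts on the correct side of a site marked by the path, and certain neighboring chips finish in increasing order. Both conditions can be read from any single play of the game. The theorem includes configurations whose unique outcome is not sorted.

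The answer has a closed form when the chips start close together. Let chips $1,\dots,n$ start at sites $x_1,\dots,x_n$, any two of which are less than $n/2-1$ apart. Translate so that $q=\sum_k(x_k-k)$ satisfies $0\le q<n$. Then the configuration is confluent if and only if
\[
q-n<x_k-k\le q\qquad\text{for every }k.
\]
The sorting theorem of \cite{HMP} is the case in which $n$ is even and all $x_k$ are equal.

Several ingredients come from earlier work. Lemma~\ref{grid} extends the grid structure lemma \cite[Lemma 2.6]{KL} to arbitrary configurations, where the diamond may be incomplete. Lemma~\ref{bounds} is a version of the position bounds of \cite{HMP}, written as permutohedral inequalities in the spirit of \cite{GHMP1,GHMP2}. Holding back one chip is how \cite{HMP} shows that odd piles are not confluent. The main new point is that the position bounds are exactly what the diamond needs: whenever they are too weak to prove confluence, one of two explicit kinds of play disproves it.

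Section~\ref{sec:main} states and proves the classification. Section~\ref{sec:related} derives the sorting criterion, the closed form, the algorithm, and the result in type B. Section~\ref{sec:non} illustrates the three ways in which confluence can fail.

\section{Confluence}\label{sec:main}

A \emph{configuration} $C$ places chips $1,\dots,n$ at sites $x_1,\dots,x_n\in\mathbb Z$. A \emph{move at $x$} takes two chips $a<b$ at $x$ and sends $a$ to $x-1$ and $b$ to $x+1$. A \emph{run} is a sequence of moves continued until no move is possible, and its last configuration is an \emph{outcome}. We write $F(y)$ for the chip at site $y$ in an outcome $F$. The configuration is \emph{confluent} if it has only one outcome. It \emph{sorts} if the labels increase from left to right in every outcome.

We use the basic theorem on unlabeled chip-firing.

\begin{theorem}[\cite{ALSSTW,BLS}]\label{unlabeled}
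Every sequence of moves from $C$ is finite. The set of sites occupied at the end of a run, and the number $u(x)$ of moves made at each site $x$, are the same for all runs.
\end{theorem}

\begin{lemma}\label{components}
Let $I$ be a maximal interval of sites on which $u>0$. The two sites adjacent to $I$ start empty and receive exactly one chip each. At most one site of $I$ ends empty.
\end{lemma}

\begin{proof}
A site adjacent to $I$ receives a chip and never fires, which gives the first claim. Suppose that $x<y$ in $I$ both end empty. Let $z$ be the site of $[x,y]$ whose last move is earliest. After that move, $z$ receives a chip from each of its neighbors in $[x,y]$. It therefore ends nonempty if $z\in\{x,y\}$, and with at least two chips otherwise. Both are impossible.
\end{proof}

The chips that start in such an interval $I$ form a \emph{component}. By Lemma~\ref{components}, they never meet any other chip. Chips in no component never move. Hence $C$ is confluent if and only if each of its components is. From now on we assume that $C$ is \emph{connected}, meaning that all its chips form one component. A site of $I$ that ends empty is called the \emph{hole}.

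Suppose there is a hole. Translate so that $I=[2,n]$. The chips then end on $[1,n+1]\setminus\{h\}$, where $h$ is the hole. Let $p=h-1$ and $q=n-p$ be the numbers of chips that end to its left and to its right.

A \emph{path} is a function on the sites $1,\dots,n+1$ that starts at height $p$, ends at height $q$, and changes by $\pm1$ at each step. It has $p$ down steps and $q$ up steps. The lowest path is $V(x)=|x-h|$. Put
\[
U(x)=V(x)+2u(x),\qquad P(x)=\min_{1\le y\le n+1}\bigl(U(y)+|x-y|\bigr).
\]
The function $P$ has the parity of $V$, changes by at most $1$ at each step, and satisfies $V\le P\le U$. It is the highest path lying weakly below $U$.

Match the down steps of $P$, from left to right, with the sites $1,\dots,p$. Match its up steps, from left to right, with the sites $h+1,\dots,n+1$. The \emph{source} $\sigma(y)$ of a site $y\ne h$ is the site at the higher end of the step matched with $y$. A step of $P$ is \emph{active} if $U>P$ at one or both of its ends.

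\begin{theorem}\label{main}
Let $C$ be connected, and let $F$ be any one of its outcomes. Then $C$ is confluent if and only if there is a hole $h$ and the following hold for every $y\in[1,n+1]\setminus\{h\}$.
\begin{enumerate}
\item[(A)] The chip $F(y)$ starts at or to the left of $\sigma(y)$ if $y<h$, and at or to the right of $\sigma(y)$ if $y>h$.
\item[(B)] If the step matched with $y$ is active, then $F(y)<F(y+1)$ if $y<h$, and $F(y-1)<F(y)$ if $y>h$.
\end{enumerate}
\end{theorem}

Lemma~\ref{valleys} will show that (B) never refers to the hole.

\begin{example}\label{ex}
Place chips $3,4$ at site $2$, chips $1,2$ at site $4$, and chips $5,6,7$ at site $6$. One run gives the following data; see also Figure~\ref{fig}.
\[
\begin{array}{c|cccccccc}
\text{site}&1&2&3&4&5&6&7&8\\ \hline
F&3&1&2&4&5&-&6&7\\
u&0&1&1&2&2&3&1&0\\
U&5&6&5&6&5&6&3&2\\
P&5&6&5&6&5&4&3&2\\
\sigma&2&4&5&6&7&-&2&4
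\end{array}
\]
Condition (A) holds. The active steps are those matched with sites $3$ and $4$, and $F(3)<F(4)<F(5)$, so (B) holds. This configuration is therefore confluent, although it does not sort.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[gray!20] (1,5)--(2,6)--(3,5)--(4,6)--(8,2)--(6,0)--cycle;
\draw (1,5)--(6,0)--(8,2);
\draw[very thick] (1,5)--(2,6)--(3,5)--(4,6)--(8,2);
\draw[dashed] (5,5)--(6,6)--(7,3);
\node at (2.7,2.4) {$V$};
\node at (2,6.6) {$P$};
\node at (6.6,6.1) {$U$};
\foreach \x in {1,...,8} \node at (\x,-0.7) {\small $\x$};
\end{tikzpicture}
\caption{The functions $V\le P\le U$ of Example~\ref{ex}. The shaded region replaces the diamond of \cite{KL}.}\label{fig}
\end{figure}

The proof has three parts.
\begin{enumerate}
\item The moves below $P$ can be postponed to the end, where they act on the labels by an explicit rule.
\item The starting sites limit how far the moves above $P$ can carry a chip.
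\item Two kinds of run show that conditions (A) and (B) are necessary.
\end{enumerate}
Until the end of Lemma~\ref{tests} we assume that there is a hole. Reflecting the line and reversing the labels exchanges the two sides of the hole, so we give the arguments for the left side only.

During a run, let $H(x)$ be $V(x)$ plus twice the number of moves still to be made at $x$. Thus $H$ decreases from $U$ to $V$. The number of chips at a site $x\in[2,n]$ is
\begin{equation}\label{count}
c(x)=1+H(x)-\tfrac12\bigl(H(x-1)+H(x+1)\bigr),
\end{equation}
because this holds at the end and each move changes both sides equally. Call a move at $x$ \emph{late} if $H(x)\le P(x)$ just before it, and \emph{early} otherwise. The sites that make early moves are those where $U>P$.

\begin{lemma}[Grid Structure]\label{grid}
Just before a late move at $x$, we have $H(x-1)=H(x+1)=H(x)-1$. Every run can be rearranged, without changing its outcome, so that all early moves precede all late moves.
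\end{lemma}

\begin{proof}
We induct on the value $t=H(x)$ just before the move. Since $c(x)\ge2$, equation \eqref{count} gives $H(x-1)+H(x+1)\le2t-2$. So it suffices to show that $H(y)\ge t-1$ for each neighbor $y$ of $x$.

Suppose $H(y)<t-1$. We have $U(y)\ge P(y)\ge P(x)-1\ge t-1$, and $H(y)$ has the parity of $t-1$. Hence $y$ has already made a move from height $t-1$, and that move was late. By induction, $H(x)$ was $t-2$ at that time. This is impossible, since $H(x)$ never increases.

It follows that $H\le P$ at $x-1$, $x$, and $x+1$ when a late move is made at $x$. No early move is made at these sites afterwards. So if a late move is immediately followed by an early one, their sites are at least two apart, and we may interchange them without changing the chips they use. Repeating this gives the rearrangement.
\end{proof}

A \emph{middle configuration} is one reached by making all the early moves and no late move. It has $H=P$.

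Whenever $H$ is a path, \eqref{count} shows that the number of chips at a site is the number of its neighbors that are lower on the path. This also holds at sites $1$ and $n+1$, by Lemma~\ref{components}. We may then regard each step as carrying one chip, located at its higher end. At a peak, the two chips can be assigned to the two steps in either way.

\begin{lemma}\label{valleys}
Both ends of an active step are occupied in a middle configuration. An active down step is followed by a down step, and an active up step is preceded by an up step.
\end{lemma}

\begin{proof}
Since $u\ge1$ on $[2,n]$, raising $V$ by $2$ on $[2,n]$ gives a path below $U$. So $P$ begins with an up step and ends with a down step. The empty sites of a middle configuration are therefore $1$, $n+1$, and the valleys of $P$.

At each of these sites $U=P$. For $1$ and $n+1$ this is clear, and a valley with $U>P$ could be raised by $2$, contrary to the maximality of $P$. An empty site thus makes no early move. It has then received no chip, so its neighbors make no early move either. This proves the first claim. In particular, the lower end of an active step is neither a valley nor an end of the path, which proves the second.
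\end{proof}

\begin{lemma}[Selection Rule]\label{select}
A middle configuration has exactly one outcome $G$. For $j\le p$, the chip $G(j)$ is the smallest chip, other than $G(1),\dots,G(j-1)$, that lies at or to the left of $\sigma(j)$ in the middle configuration. The mirror image of this rule gives $G$ to the right of the hole.
\end{lemma}

\begin{proof}
When $H$ is a path, the possible moves are at its peaks, and each peak holds exactly two chips. A move turns the peak into a valley, so $H$ remains a path. The down step shifts one place left and takes the smaller chip, and the up step shifts one place right and takes the larger. Moves at different peaks commute, so the outcome is unique by Newman's lemma.

To compute it, shift the first down step all the way to the left, then the second, and so on. The chips at or to the left of $\sigma(j)$ are those carried by the $j$th down step and the steps before it. When the turn of the $j$th down step comes, $G(1),\dots,G(j-1)$ are in place. The rest of these chips are on that step and on the up steps to its left. It passes each of those up steps and keeps the smaller chip every time.
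\end{proof}

We next control the early moves.

\begin{lemma}[Position Bounds]\label{bounds}
Let $S$ be a set of chips and $x$ a site. Write $s(T)$ for the sum of the current positions of the chips in $T$. Suppose that
\begin{equation}\label{perm}
s(T)\le x+(x-1)+\dots+(x-|T|+1)\qquad\text{for all }T\subseteq S.
\end{equation}
Consider a sequence of moves in which a chip of $S$ goes right only when it fires with another chip of $S$. Then \eqref{perm} continues to hold. In particular, no chip of $S$ passes to the right of $x$.
\end{lemma}

\begin{proof}
Let $\beta(t)$ be the right side of \eqref{perm} for $|T|=t$, so that $\beta(t+1)+\beta(t-1)=2\beta(t)-1$. Consider a move that sends $a$ left and $b$ right. It increases $s(T)$ only if $b\in T$ and $a\notin T$, and then it increases it by $1$. In this case $a\in S$. Before the move $a$ and $b$ share a site, so
\[
2s(T)=s(T\cup\{a\})+s(T\setminus\{b\})\le2\beta(|T|)-1.
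\]
Hence $s(T)\le\beta(|T|)-1$ before the move.
\end{proof}

The next lemma supplies the runs that detect a failure of confluence.

\begin{lemma}[Test Runs]\label{tests}
\leavevmode
\begin{enumerate}
\item[(a)] For any chip $k$, all the early moves can be made, before any late move, without moving $k$.
\item[(b)] For any site $z$ with $U(z)>P(z)$, all the early moves can be made, before any late move, so that the last of them is at $z$ and fires the smallest and largest chips there.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that only early moves have been made. Let $w=(H-P)/2$ count the early moves remaining at each site, and let $c^\circ(x)$ be the number of chips at $x$ in a middle configuration. By \eqref{count},
\[
c(x)-c^\circ(x)=2w(x)-w(x-1)-w(x+1).
\]
By Lemma~\ref{valleys}, $c^\circ\ge1$ wherever $w>0$. Summing over an interval $J=[a,b]$ on which $w>0$ gives
\begin{equation}\label{surplus}
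\sum_{x\in J}\bigl(c(x)-1\bigr)\ge w(a)+w(b)-w(a-1)-w(b+1).
\end{equation}

(a) If $w\ne0$, take a maximal interval $J$ on which $w>0$. The right side of \eqref{surplus} is at least $2$. So even without chip $k$, the interval $J$ holds more chips than it has sites. Some early move therefore avoids $k$. Make it and repeat.

(b) Reserve the last early move at $z$. If other early moves remain, take a maximal interval $J$ of sites that have an unreserved early move remaining. Then $w(a-1)+w(b+1)\le1$, so the right side of \eqref{surplus} is at least $1$. Some unreserved early move is therefore possible. Make it and repeat. When only the reserved move remains, $z$ holds $c^\circ(z)+2$ chips, and we fire the smallest and the largest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If there is no hole, the last move of a run leaves a chip behind. Three chips were present for that move, and choosing a different pair gives a different outcome. So assume there is a hole.

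\smallskip
\emph{Necessity.} Suppose that $C$ is confluent, and let $j\le p$. By Lemma~\ref{select}, the chip $F(j)$ is at or to the left of $\sigma(j)$ in every middle configuration. By Lemma~\ref{tests}(a), there is a middle configuration in which this chip has not moved. This proves (A).

Now let the $j$th down step be active, and put $x=\sigma(j)$. By Lemma~\ref{valleys}, we have $j<p$ and $\sigma(j+1)=x+1$, and site $x+1$ holds a single chip in every middle configuration. Apply Lemma~\ref{tests}(b) with $z\in\{x,x+1\}$. For either value of $z$, we obtain a middle configuration in which the chip $b$ at $x+1$ is larger than some chip $a$ at $x$.

Apply Lemma~\ref{select} to this configuration. The chip $a$ lies to the right of all earlier sources, so it is a candidate for $F(j)$. Thus $F(j)\le a<b$. Every candidate for $F(j+1)$ other than $b$ was a candidate for $F(j)$, and so is also larger than $F(j)$. Hence $F(j)<F(j+1)$, which proves (B).

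\smallskip
\emph{Sufficiency.} Suppose that (A) and (B) hold, and let $F'$ be any outcome. By Lemma~\ref{grid}, $F$ and $F'$ are the outcomes of middle configurations $M$ and $M'$. Fix $j\le p$ and put $x=\sigma(j)$. We claim:
\begin{quote}
among the chips with labels at most $F(j)$, the same ones lie at or to the left of $x$ in $M$ and in $M'$.
\end{quote}
Given the claim, Lemma~\ref{select} and induction on $j$ give $F'(j)=F(j)$ for all $j\le p$. By symmetry $F'=F$.

Divide the sites into \emph{blocks}, the maximal intervals joined by active steps. An early move keeps both of its chips in their block. Let $K$ be the block containing $x$, and let $S$ be the set of chips in $K$ with labels at most $F(j)$. To prove the claim, it suffices to show that all of $S$ lies at or to the left of $x$ in both $M$ and $M'$.

First consider $M$. Let $x+1,\dots,x+r$ be the sites of $K$ to the right of $x$, where $r\ge0$. By Lemma~\ref{valleys} they are $\sigma(j+1),\dots,\sigma(j+r)$, and the down steps numbered $j,\dots,j+r-1$ are active. Condition (B) gives
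\[
F(j)<F(j+1)<\dots<F(j+r).
\]
A chip $k\in S$ at site $\sigma(j+i)$ with $1\le i\le r$ would be a candidate for $F(j+i)$. This would give $F(j+i)\le k\le F(j)$, a contradiction. So $S$ lies at or to the left of $x$ in $M$. The selection rule for $F(j)$ now shows that
\[
S\subseteq\{F(1),\dots,F(j)\}.
\]

Now consider $M'$. By (A), the chip $F(i)$ starts at or to the left of $\sigma(i)$. The sites $\sigma(1),\dots,\sigma(j)$ are distinct and at most $x$, so $S$ satisfies \eqref{perm} in the initial configuration. In an early move, a chip of $S$ fires with another chip of the block $K$. If that chip is not in $S$, it is the larger of the two, and the chip of $S$ goes left. By Lemma~\ref{bounds}, $S$ lies at or to the left of $x$ in $M'$.
\end{proof}

\section{Related Results}\label{sec:related}

\subsection{Sorting}

When the outcome is required to be sorted, the criterion becomes one inequality for each chip.

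\begin{theorem}\label{sorting}
A connected configuration sorts if and only if it has a hole and
\[
x_k\le\sigma(k)\quad\text{for }k\le p,\qquad x_k\ge\sigma(k+1)\quad\text{for }k>p.
\]
\end{theorem}

\begin{proof}
A configuration that sorts is confluent, and the inequalities are condition (A) for the sorted outcome. Conversely, assume the inequalities and let $k\le p$. The set $S=\{1,\dots,k\}$ satisfies \eqref{perm} with $x=\sigma(k)$. By Lemma~\ref{bounds}, chip $k$ is at or to the left of $\sigma(k)$ in every middle configuration. Lemma~\ref{select} and induction on $k$ show that it ends at site $k$. The other chips are treated symmetrically.
\end{proof}

For a row of single chips with one extra chip, there are no early moves. In that case these are inequalities of the Vesztergombi type that appear in \cite{AB}.

Configurations with $x_1\le\dots\le x_n$ correspond to dominant weights. This ordering is preserved if we always fire the smallest and largest chips at a site, so some outcome is sorted. For dominant weights, confluence is therefore equivalent to sorting, and Theorem~\ref{sorting} decides it.

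\subsection{Concentrated Configurations}

We now prove the closed form stated in the introduction. Connectedness is not assumed here.

\begin{theorem}\label{closed}
Suppose that $D=\max_kx_k-\min_kx_k$ is less than $n/2-1$. Translate so that $q=\sum_k(x_k-k)$ satisfies $0\le q<n$. Then $C$ is confluent if and only if $q-n<x_k-k\le q$ for every $k$. In that case $C$ sorts.
\end{theorem}

\begin{proof}
Put $p=n-q$. The mean position is $\mu=(n+1)/2+q/n$. Let $s_t$ be the sum of the $t$ largest starting positions. The mean of these exceeds the mean of the others by at most $D$, so
\begin{equation}\label{spread}
s_t-t\mu\le\frac{t(n-t)}{n}D<t(n-t)\Bigl(\frac12-\frac1n\Bigr)\qquad(0<t<n).
\end{equation}

If $q=0$, then $s_t\le tn-\binom t2$ for all $t$. By Lemma~\ref{bounds} and its mirror image, the chips stay in $[1,n]$, so they end by filling it. At least one move is made, and the last move leaves a chip behind. Hence $C$ is not confluent. The inequalities fail as well, since they would force $x_k=k$ for all $k$.

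Let $q>0$. Let $R$ be the path with $q$ up steps followed by $p$ down steps. Its chips occupy the multiset $N$ consisting of $2,\dots,n$ and a second copy of $q+1$, which has mean $\mu$. The sum $m_t$ of the $t$ largest elements of $N$ satisfies
\[
m_t-t\mu=\begin{cases}t\bigl(\frac{n-t}2-\frac qn\bigr)&\text{if }t\le p,\\[2pt] (n-t)\bigl(\frac t2-\frac pn\bigr)&\text{if }t\ge p.\end{cases}
\]
In both cases this is at least the right side of \eqref{spread}. Hence
\begin{equation}\label{strict}
s_t<m_t\qquad(0<t<n),\qquad s_n=m_n.
\end{equation}
Since $m_t\le t(n+1)-\binom t2$, Lemma~\ref{bounds} and its mirror image keep the chips in $[1,n+1]$. Moves preserve the sum of the positions, so the site of $[1,n+1]$ that ends empty is $p+1$.

Let $\phi_x$ be the sum of $\max(y-x,0)$ over the positions $y$ of all chips. A move at $x$ raises $\phi_x$ by $1$, and other moves do not change it. Both $C$ and $N$ end on the same sites, and from $N$ the site $x$ makes $(R(x)-V(x))/2$ moves. Therefore
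\[
\tfrac12\bigl(U(x)-R(x)\bigr)=\phi_x(N)-\phi_x(C)=\max_{0\le t\le n}(m_t-tx)-\max_{0\le t\le n}(s_t-tx)\ge0.
\]
As $R>V$ on $[2,n]$, the configuration is connected. As $R$ is the highest of all paths, $P=R$. Thus $\sigma(k)=k+q$ for $k\le p$, and $\sigma(k+1)=k+1-p$ for $k>p$. By Theorem~\ref{sorting}, $C$ sorts exactly when $x_k-k\le q$ for $k\le p$ and $x_k-k>q-n$ for $k>p$. The other inequalities in the statement hold automatically, because $2\le x_k\le n$.

It remains to show that confluence implies sorting. Every step with both ends in $[2,n]$ is active. Otherwise the early moves would preserve the number and the sum of positions of the chips to its right, giving $s_t=m_t$ for some $0<t<n$, against \eqref{strict}. So if $C$ is confluent, (B) shows that its outcome increases on each side of the hole. Since $\sigma(p)=n$, Lemma~\ref{select} shows that $F(p)$ is smaller than every chip to the right of the hole. Hence $F$ is sorted.
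\end{proof}

For $2m$ chips at one site, with $m\ge2$, we have $x_k=m+1$ and $q=m$. The inequalities hold, and we recover the sorting theorem of \cite{HMP}. Placing the $m$ smallest chips at site $m+1$ and $m+1$ larger chips at site $m+2$ gives $q=m+1$, and recovers \cite[Theorem 3.1]{KL} for $m\ge2$.

\subsection{Deciding Confluence}

\begin{corollary}\label{algorithm}
Confluence of an arbitrary configuration can be decided in polynomial time. Moreover, let $C$ be connected with a hole. Choose any one run as in Lemma~\ref{tests}(a) for each chip, and any one run as in Lemma~\ref{tests}(b) for each site with $U>P$. Then $C$ is confluent if and only if these runs, fewer than $2n$ in number, all have the same outcome.
\end{corollary}

\begin{proof}
A component with $n$ chips stays within $n+1$ consecutive sites, and each move raises the sum of the squared positions by $2$. So a run has $O(n^3)$ moves. One run gives $u$, the components, and an outcome, and from these (A) and (B) can be checked directly.

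The proof of necessity in Theorem~\ref{main} used only one run of each of the stated kinds. If these runs have a common outcome, that outcome satisfies (A) and (B), and $C$ is confluent.
\end{proof}

The question in \cite{GHMP2} allows real coordinates. Chips whose positions do not differ by an integer never meet, so Theorem~\ref{main} applies to each class modulo $\mathbb Z$ separately.

\subsection{Type B}

In type $B_n$, a central-firing move adds to $v\in\mathbb Z^n$ a vector orthogonal to $v$ of the form $e_i\pm e_j$ with $i<j$, or $e_i$. The \emph{double} of $v$ is the configuration with a chip labeled $n+1-i$ at $v_i$ and a chip labeled $-(n+1-i)$ at $-v_i$, for each $i$.

Adding $e_i\pm e_j$ amounts to making a move in the double together with its mirror image. Adding $e_i$ amounts to firing two chips $k$ and $-k$ at the origin. Call a sequence of moves \emph{symmetric} if it is built in this way. No central-firing move is possible from $v$ exactly when no move is possible in its double. Symmetric runs form a small part of all runs, but they suffice to detect a failure of confluence.

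\begin{theorem}\label{typeB}
Central-firing in type $B_n$ is confluent from $v\in\mathbb Z^n$ if and only if the double of $v$ is confluent.
\end{theorem}

\begin{proof}
If the double is confluent, then all its symmetric runs agree. Conversely, suppose that some component of the double is not confluent. If its interval does not contain $0$, its mirror image is a different component. Every run of the component then extends to a symmetric run, and we are done.

Otherwise the component is its own mirror image. It has an even number of chips and a symmetric final set of sites, so it has a hole at $0$. We keep the coordinates centered there. By Corollary~\ref{algorithm}, it suffices to show that the sequences in Lemma~\ref{tests} can be chosen symmetric, since they can then be completed by any symmetric moves.

The path $P$ is symmetric, so $0$ is a peak or a valley. If $w(0)>0$, it is a peak by Lemma~\ref{valleys}, and $c^\circ(0)=2$. Hence \emph{the right side of \eqref{surplus} can be increased by $1$ whenever $0\in J$}.

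For (a), hold back both $k$ and $-k$. Let $J$ be a maximal interval on which $w>0$. If $0\notin J$, it contains at most one of the two held chips. If $0\in J$, the improved bound is at least $3$. In either case some site of $J$ holds two other chips. If that site is not $0$, fire them together with their mirror images. If it is $0$, fire one of them with its own mirror image. Repeat until $w=0$.

For (b), reserve the last early move at each of $z$ and $-z$. Let $J$ be a maximal interval of sites with an unreserved early move remaining. If $0\notin J$, at most one neighbor of $J$ is $\pm z$, and \eqref{surplus} gives at least $1$ as before. If $0\in J$, both neighbors may be $\pm z$, but the improved bound is still at least $1$. So an unreserved early move is possible, and we make it symmetrically as in (a).

Finally, make the reserved moves, firing the smallest and largest chips at each site. If $z=0$, there is one such move, and it fires a chip with its mirror image. Otherwise the two moves are mirror images at nonadjacent sites, and we may put the one at $z$ last.
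\end{proof}

With Theorem~\ref{main}, this classifies the confluent points of the root lattice $\mathbb Z^n$ of $B_n$.

\section{Non-Confluent Cases}\label{sec:non}

Theorem~\ref{main} names three obstructions to confluence. None can be omitted.

\subsection{No Hole}

A connected configuration has no hole exactly when $\sum_k(x_k-k)$ is divisible by $n$, as one sees from the sum of the final positions. An odd pile of at least three chips is the basic example. This is the congruence with the Weyl vector that \cite{GHMP2} identifies as a first approximation to non-confluence.

For concentrated configurations, far more residues are excluded. In Theorem~\ref{closed}, the inequalities for $k=1$ and $k=n$ give $x_1-1\le q\le x_n-1$. Every $x_k$ is within $D$ of $\mu$, so confluence forces $|q-n/2|\le D+1/2$.

\subsection{A Chip Starts Too Far Away}

Relabel Example~\ref{ex} by placing chips $4,5$ at site $2$, chips $6,7$ at site $4$, and chips $1,2,3$ at site $6$. The path and the sources are unchanged. The only early move is at site $6$, and it sends chip $1$ or chip $2$ to site $5=\sigma(3)$. By Lemma~\ref{select}, that chip ends at site $3$, so there are at least two outcomes. Condition (A) fails, because the chip started to the right of $\sigma(3)$.

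\subsection{A Descent at an Active Step}

Place chips $1,2$ at site $2$, chips $4,5$ at site $4$, chip $6$ at site $5$, and chips $3,7$ at site $6$. Here $h=7$, $\sigma(y)=y+1$ for $y\le6$, and $\sigma(8)=2$. There is one early move at each of the sites $4,5,6$. Firing the pairs $(4,5)$, $(5,6)$, $(6,7)$ leads to the outcome
\[
1,\ 2,\ 4,\ 5,\ 3,\ 6,\ -,\ 7.
\]
This outcome satisfies (A), but it violates (B) at $y=4$. Firing $(3,7)$, $(3,6)$, $(3,5)$ instead leads to the sorted outcome.

\section{Discussion}

Klivans and Liscio \cite[Section 5]{KL} proposed that confluence should follow from two conditions. The process should end with a locally confluent stage, and all the ways of entering that stage should lead to the same final state. On the ordinary line, both conditions now have an exact form. Whenever there is a hole, the moves below $P$ form such a stage, and conditions (A) and (B) say precisely when all the ways of entering it agree.

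We have not treated the half-integer weights of type B, the other root systems, or lines with loops and multiple edges. The construction in \cite[Section 4.2]{KL}, on the line with a loop at every site, holds back two chips at once. This suggests asking whether, on each of these other systems, confluence is still decided by polynomially many explicit runs, as in Corollary~\ref{algorithm}.

\end{document}
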